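\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator*{\Res}{Res}

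\title[Laurent polynomials and Hirota equations]
{A short proof of the Hirota quadratic equations for the spaces of Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_{k,m}$ be the Frobenius manifold of Laurent polynomials with poles of orders $k$ and $m$. Milanov and Tseng proved that its total ancestor and total descendent potentials satisfy Hirota quadratic equations (HQE). We give a short proof of both statements, carried out at a single, arbitrary semi-simple point. The HQE reduce to the assertion that the traces of certain rational 1-forms on $\PP^1$ have no finite poles. This follows from the Witten--Kontsevich theorem, a parity argument, and one ordinary differential equation, which holds because $\PP^1$ has no holomorphic 1-forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

To a semi-simple Frobenius manifold \cite{D}, Givental \cite{G1} attaches a total descendent potential $\D$ and a family of total ancestor potentials $\A_\tau$. They are built from copies of the potential of a point, which solves the KdV hierarchy \cite{W,Ko}. In \cite{G2} he showed how to turn the bilinear equations of KdV into Hirota quadratic equations for the $A_n$ singularities. The method was extended to all simple singularities in \cite{GM}, to $\C\PP^1$ in \cite{M}, and to the spaces $M_{k,m}$ of Laurent polynomials by Milanov and Tseng \cite{MT}. Carlet and van de Leur \cite{CL} identified the equations of \cite{MT} with the extended bigraded Toda hierarchy.

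The proof in \cite{MT} rests on the following tools:
\begin{itemize}
\renewcommand{\labelitemi}{---}
\item the primitive form property of $dx/x$, the resulting differential equations on $M_{k,m}$, and the classical limit of their solutions;
\item oscillating integrals over Lefschetz thimbles and their stationary phase asymptotics;
\item the phase form and its regularized integrals;
\item the monodromy of the vertex operators;
\item the theory of tame asymptotical functions.
\end{itemize}
Later work on other spaces of rational functions \cite{CLPS,CLS} follows the same general scheme. Topological recursion gives a second route to KP-type integrability \cite{GJZ,ABDKS}, but the integrability theorems there do not include the logarithmic flows present in \cite{MT}. In this paper we prove the HQE of \cite{MT}, logarithmic flows included, without the tools listed above. The comparison with orbifold quantum cohomology in \cite{MT} is independent of the HQE and is not discussed here.

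\subsection{Summary of results}

Fix integers $k,m\geq1$, a number $Q\in\C^*$ and a value of $\log Q$, and put $N=k+m$. The points of $M_{k,m}$ are the functions
\[
f(x)=x^k+\sum_{i=1}^k t_ix^{k-i}+\sum_{j=1}^{m-1}t_{k+j}(Qe^{t_N}/x)^j+(Qe^{t_N}/x)^m .
\]
Tangent vectors $\pd$ multiply as the classes of $\pd f$ in $\C[x,x^{-1}]/(f')$, and
\[
(\pd,\tilde\pd)=\sum_{f'(\zeta)=0}\ \Res_{x=\zeta}\frac{\pd f\,\tilde\pd f}{x^2f'}\,dx .
\]
The flat coordinates $\tau_1,\dots,\tau_N$ of \cite{DZ}, recalled in Section \ref{sec:flat}, identify all tangent spaces with the span $H$ of the vectors $\pd_i=\pd/\pd\tau_i$. The non-zero pairings are
\[
(\pd_i,\pd_{k-i})=1/k\quad(0<i<k),\qquad(\pd_{k+j},\pd_{N-j})=1/m\quad(0\leq j\leq m).
\]
The unit is $\one=\pd_k$, and $p=m\pd_N$ is the vector corresponding to $d\tau_k$. Throughout, $\tau$ is a fixed semi-simple point. This means that the critical points of $f$ are non-degenerate; the critical values may coincide.

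Equip $\HH=H((z^{-1}))$ with the form $\Omega(\g,\h)=\Res_{z=0}(\g(-z),\h(z))\,dz$, and let $\HH_+=H[z]$, $\HH_-=z^{-1}H[[z^{-1}]]$. For a series $\g=\sum_{n\in\Z}\g^{(n)}(-z)^n$, let $\g_+$ and $\g_-$ be its parts with $n\geq0$ and $n<0$. Its vertex operator acts on functions of $\q=\sum_{n\geq0}q_nz^n$ by
\[
(e^{\hat\g}\T)(\q)=e^{\Omega(\q,\g)/\ep}\,\T(\q+\ep\g_+),\qquad
\Omega(\q,\g)=-\sum_{n\geq0}(q_n,\g^{(-1-n)}).
\]
For $\g\in\HH_-$, the operator $\hat\g$ is multiplication by $\Omega(\q,\g)/\ep$. We call $\g$ a \emph{chain} if it depends on $\la$ and $\pd_\la\g^{(n)}=\g^{(n+1)}$ for all $n$, that is, $\pd_\la\g=-\g/z$.

Let $x\in\C^*$ and $\la=f(x)$, so that $\pd_\la=f'(x)^{-1}\pd_x$. Define $\f_\tau(x)=\sum I^{(n)}(-z)^n$ by
\begin{equation}\label{periods}
(I^{(-1-n)},\pd)=\Bigl[d^{-1}\Bigl(\frac{(\la-f)^n}{n!}\,\pd f\,\frac{dx}{x}\Bigr)\Bigr]_{\la=f(x)},\qquad
I^{(n)}=\pd_\la^{n+1}I^{(-1)}
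\end{equation}
for $n\geq0$, where $d^{-1}(x^{j-1}dx)=x^j/j$ for $j\neq0$ and $d^{-1}(dx/x)=\log x$. Since $\la-f$ vanishes at the point of evaluation, $\f_\tau$ is a chain. For the same reason, the right side of the first formula equals $-\pd$, taken at fixed $\la$, of $d^{-1}\bigl(\frac{(\la-f)^{n+1}}{(n+1)!}\frac{dx}{x}\bigr)$ evaluated at a root of $f=\la$. This is how the periods are written in \cite{MT}.

Let $\f^\phi_\tau\in\HH_-$ be the coefficient of $\log x$ in $\f_\tau$. Its modes are polynomials in $\la$, and its leading term is $-p/z$. For the roots $x_1,\dots,x_N$ of $f(x)=\la$ put
\[
\f^a_\tau=\f_\tau(x_a),\qquad c^a_\tau=1/f'(x_a)=dx_a/d\la .
\]

The descendent equations use the scalar chains
\begin{align*}
\e_\alpha&=\sum_{n\in\Z}\frac{\alpha!}{(\alpha-n)!}\,\la^{\alpha-n}(-z)^n\qquad(-1<\alpha\leq0),\\
\ell&=\sum_{n\geq0}n!\,\la^{-n-1}z^n+\sum_{n\geq0}\frac{\la^n}{n!}\Bigl(\log\la-\sum_{j=1}^n\frac1j\Bigr)(-z)^{-n-1},
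\end{align*}
where factorials are values of the gamma function; thus $\e_0=e^{-\la/z}$. Put $\f^\phi_\infty=-z^{-1}\e_0\,p$ and
\begin{align*}
\f^a_\infty&=\frac{\ell}{k}\,p+\sum_{i=1}^{k-1}\e_{i/k-1}\pd_i, &
c^a_\infty&=\frac1k\la^{1/k-1} && (a\leq k),\\
\f^a_\infty&=-\frac{\ell}{m}\,p+\f^\phi_\infty\log Q-\sum_{j=0}^{m-1}\e_{-j/m}\pd_{k+j}, &
c^a_\infty&=-\frac Qm\la^{-1/m-1} && (a>k).
\end{align*}
Here $\log\la$ is a fixed branch plus $2\pi\sqrt{-1}\,(a-1)$ in the first line and plus $2\pi\sqrt{-1}\,(a-k-1)$ in the second, and $\la^\alpha=e^{\alpha\log\la}$.

Finally, let $w_\infty=-p/z$, $v_\infty=\one$, $w_\tau=Sw_\infty$ and $v_\tau=Sv_\infty$, where $S$ is the calibration (Section \ref{sec:RS}). For $*\in\{\tau,\infty\}$ set $\Gamma^{\pm a}_*=e^{\pm\hat\f^a_*}$ and
\[
\Gamma^\delta_*=e^{(\hat\f^\phi_*-\hat w_*)\ep\pd_\xi}\,e^{\xi\hat v_*/\ep},\qquad
\Gamma^{\delta\#}_*=e^{\xi\hat v_*/\ep}\,e^{-(\hat\f^\phi_*-\hat w_*)\ep\pd_\xi}.
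\]
The last two take values in the differential operators in an auxiliary variable $\xi$. In a tensor product, the factors are evaluated at $\q'=\bar\q+\ep\y$ and $\q''=\bar\q-\ep\y$ and then multiplied as differential operators.

\begin{definition}[\cite{MT}]
A function $\T$ satisfies $\mathrm{HQE}_*$ if, for every $r\in\Z$, the restriction of
\begin{equation}\label{HQE}
\bigl(\Gamma^{\delta\#}_*\otimes\Gamma^\delta_*\bigr)
\Bigl(\sum_{a=1}^Nc^a_*\,\Gamma^a_*\otimes\Gamma^{-a}_*\Bigr)(\T\otimes\T)\,d\la
\end{equation}
to $\hat w_*'-\hat w_*''=r$ is regular in $\la$.
\end{definition}

The constraint reads $2\Omega(\y,w_*)=r$ and is used to eliminate $y_0^k$, the $\one$-component of $y_0$. A power series in the remaining components of $\y$ is \emph{regular} if its coefficients, expanded at $\la=\infty$, are polynomials in $\la$.

\begin{theorem}[Milanov--Tseng]\label{thm:anc}
For every semi-simple $\tau$, the total ancestor potential $\A_\tau$ of $M_{k,m}$ satisfies $\mathrm{HQE}_\tau$.
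\end{theorem}

\begin{theorem}[Milanov--Tseng]\label{thm:desc}
The total descendent potential $\D$ of $M_{k,m}$ satisfies $\mathrm{HQE}_\infty$.
\end{theorem}

We keep Givental's plan of reducing to KdV at the critical points and then conjugating by $S$. Three changes make it short. First, a rescaling replaces the potentials by polynomials, so that no theory of asymptotical functions is needed. Second, $\tau$ stays fixed. The periods are matched with both of Givental's matrices $R$ and $S$ by uniqueness for the single equation \eqref{ode}, and this replaces the first two tools in our list. Third, the sum over $a$ is the trace of a rational form on the $x$-line. There is then no monodromy to examine, and at a critical point only the parity of the scalar factors matters. In particular, the phase factor of $R$ is never evaluated.

Several individual steps have earlier sources. The splitting into even and odd parts and the differentiation of scalar factors in $\la$ are from \cite{G2}. The identities \eqref{I} and Lemma \ref{lem:W} occur in \cite{MT}. Equation \eqref{ode} is Dubrovin's second structure connection, whose relation to $R$ and $S$ is well known (see e.g.\ \cite{CM}). The uniqueness of $R$ at coinciding critical values can be found in \cite{CDG}. The reading of $\Gamma^\delta$ as a shift of arguments is due to Takasaki \cite{Ta}; see also \cite[\S4]{CL}. The rescaling and the use of forms on the curve are customary in topological recursion \cite{GJZ,ABDKS}. All these steps are proved below. We quote only the Witten--Kontsevich theorem, the dilaton equation, and the standard facts in Section \ref{sec:pot} that define the flat structure and the potentials.

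\section{Polynomials and the $A_1$ singularity}

In the variables $\bar\q,\y$, the operator $e^{\hat\g}\otimes e^{-\hat\g}$ does not involve $\bar\q$. It acts on functions of $\y$ by
\[
(B_\g P)(\y)=e^{2\Omega(\y,\g)}P(\y+\g_+).
\]
Let $\T$ be a formal function near a point $\q^\circ$. Suppose that, up to a constant factor, $\T(\q^\circ+\ep X)\in\C[X][[\ep]]$, where $\C[X]$ is the ring of polynomials in the components of $X=\sum_{n\geq0}X_nz^n$. Put $\bar\q=\q^\circ+\ep X$ and expand:
\begin{equation}\label{comp}
\T(\q')\T(\q'')=\mathrm{const}\cdot\sum_{j,\beta}\ep^jX^\beta P_{j,\beta}(\y).
\end{equation}
We call the linear combinations of the polynomials $P_{j,\beta}$ the \emph{components} of $\T\otimes\T$. We always expand \eqref{HQE} in $X$ and $\xi/\ep$ rather than in $\bar\q-\q^\circ$ and $\xi$. This multiplies each monomial by a power of $\ep$ and does not affect regularity.

Let $\D_\pt=\exp\sum_{g,n}\frac{\ep^{2g-2}}{n!}\int_{\overline{\mathcal M}_{g,n}}\prod_{j=1}^n(\q(\psi_j)+\psi_j)$, and put
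\[
\g_\pt=\sum_{n\geq0}\frac{(2n-1)!!}{s^{2n+1}}\,z^n+\sum_{n\geq0}\frac{s^{2n+1}}{(2n+1)!!}\,(-z)^{-n-1}.
\]
This is a chain with respect to $\la=u+s^2/2$ for any constant $u$. We say that a Laurent series in $s$ has \emph{no odd poles} if it contains no negative odd power of $s$. By the Witten--Kontsevich theorem \cite{W,Ko}, $\D_\pt$ is a KdV tau-function in the times $q_n/((2n+1)!!\,\ep)$. In bilinear form (see \cite{G2}), this says that $B_{\g_\pt}(\D_\pt\otimes\D_\pt)$ has no odd poles.

\begin{lemma}\label{lem:pt}
Let $\q^\circ=b_1z+b_2z^2+\cdots$ with $b_1\neq0$. Then $\D_\pt(\q^\circ+\ep X)\in\C[X][[\ep]]$ up to a constant factor. For each component $P$ of $\D_\pt\otimes\D_\pt$ at $\q^\circ$, the series $B_{\g_\pt}P\in\C[\y]((s))$ has no odd poles.
\end{lemma}

\begin{proof}
By the dilaton equation, multiplying $\q$ and $\ep$ by the same number changes $\D_\pt$ by a constant factor. This is how the expansion at $\q^\circ$ is defined, so we may take $b_1=-1$. Consider a genus $g$ term of $\log\D_\pt$ with insertions $X_{d_1},\dots,X_{d_n}$ and with $l$ insertions of $\q^\circ+z=O(z^2)$. It carries $\ep^{2g-2+n}$, and for dimension reasons it vanishes unless $l+\sum d_j\leq3g-3+n$. Hence only positive powers of $\ep$ occur, each in finitely many terms. The bilinear equations are differential equations with constant coefficients, so they survive the translation to $\q^\circ$. Now take the coefficient of $\ep^jX^\beta$.
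\end{proof}

\section{The potentials of the space of Laurent polynomials}\label{sec:pot}

\subsection{Flat structure}\label{sec:flat}

For large $\la$, number the roots so that $x_a$ is near $\infty$ for $a\leq k$ and near $0$ for $a>k$. The flat coordinates of \cite{DZ} are the coefficients in the convergent expansions
\begin{equation}\label{flat}
\log x_a=
\begin{cases}
\frac1k\bigl(\log\la-\sum_{i=1}^k\tau_i\la^{-i/k}\bigr)+O(\la^{-1-1/k}), & a\leq k,\\[3pt]
\log Q-\frac1m\bigl(\log\la-\sum_{j=0}^m\tau_{N-j}\la^{-j/m}\bigr)+O(\la^{-1-1/m}), & a>k.
\end{cases}
\end{equation}
In particular, $\tau_k=t_k$ and $\tau_N=mt_N$. The grading operator is
\[
\mu\,\pd_i=\bigl(\tfrac ik-\tfrac12\bigr)\pd_i\quad(0<i<k),\qquad
\mu\,\pd_{k+j}=\bigl(\tfrac12-\tfrac jm\bigr)\pd_{k+j}\quad(0\leq j\leq m).
\]
Its spectrum lies in $[-\frac12,\frac12]$, and $\ker(\mu+\frac12)=\C p$.

Let $\zeta_1,\dots,\zeta_N$ be the critical points of $f$, and put $u_i=f(\zeta_i)$, $\Delta_i=\zeta_i^2f''(\zeta_i)$. The idempotents $\pi_i\in H$ are defined by $(\pi_if)(\zeta_j)=\delta_{ij}$, and the vectors $\one_i=\sqrt{\Delta_i}\,\pi_i$ form an orthonormal basis. Multiplication by the Euler field is the operator $U$ with $U\one_i=u_i\one_i$.

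\subsection{Asymptotic solution and calibration}\label{sec:RS}

The potentials are defined through two $\mathrm{End}(H)$-valued series $R=1+R_1z+\cdots$ and $S=1+S_1z^{-1}+\cdots$, both preserving $\Omega$; see \cite[\S\S6, 8]{G1}. Their defining equations include
\begin{gather}
\bigl(z\pd_z-\mu+(U-u_i)/z\bigr)R\one_i=0,\label{R}\\
(z\pd_z-\mu+U/z)\circ S=S\circ(z\pd_z-\mu+\rho/z),\label{S}
\end{gather}
where $\rho\one=(\frac1k+\frac1m)p$ and $\rho\,\pd_i=0$ for $i\neq k$. As a function of $\tau$, the calibration solves $z\pd_iS=\pd_i\bullet S$. It is normalized in \cite{MT} so that $S_1,S_2,\dots$ are polynomials in $\tau$ and $Qe^{t_N}$ without constant term. Thus $S_1\one=\sum\tau_i\pd_i$, and
\begin{equation}\label{S1}
(S_1\one,\one)=t_N.
\end{equation}

\subsection{Descendents and ancestors}

Write $\q=\sum\q^i\one_i$ and $Z(\q)=\prod_i\D_\pt(\q^i)$. Up to constant factors, the potentials are \cite[6.8, 6.9(b), 5.3, 7.3]{G1}
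\[
\A_\tau(\q)=\bigl(e^{\ep^2V(\pd,\pd)/2}Z\bigr)(R^{-1}\q),\qquad
\D(\q)=e^{W(\q,\q)/2\ep^2}\A_\tau([S\q]_+).
\]
Here $V$ and $W$ are symmetric bilinear forms. Dividing out their generating series in \cite{G1} gives the blocks
\[
V_{nl}=\sum_{j>n}(-1)^{j+l+1}R_j^*R_{n+l+1-j},\qquad
W_{nl}=\sum_{j\leq n}(-1)^{n-j}S_j^*S_{n+l+1-j}.
\]
Equivalently, with $\g\in\HH_-$ regarded as the linear function $\Omega(\cdot,\g)$ on $\HH_+$,
\begin{equation}\label{VW}
\begin{aligned}
V(\g,\h)&=\Omega([R\g]_+,R\h)&&(\g,\h\in\HH_-),\\
W(\g,\h)&=\Omega([S\g]_+,S\h)&&(\g,\h\in\HH_+).
\end{aligned}
\end{equation}

The ancestor potential is expanded at $-z\one$. So $Z$ is expanded at $-zR^{-1}\one$, whose $i$-th component is $-\Delta_i^{-1/2}z+O(z^2)$, and Lemma \ref{lem:pt} applies to each factor. We have
\[
\tfrac{\ep^2}2V(\pd_{\q'},\pd_{\q'})+\tfrac{\ep^2}2V(\pd_{\q''},\pd_{\q''})=\tfrac14V(\pd_X,\pd_X)+\tfrac14V(\pd_\y,\pd_\y).
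\]
The exponentials of the operators on the right preserve polynomials, as does the substitution by $R^{-1}$. Therefore $\A_\tau$ has an expansion \eqref{comp}, and every component of $\A_\tau\otimes\A_\tau$ has the form
\begin{equation}\label{Rtilde}
(\widetilde RP_0)(\y)=\bigl(e^{V(\pd,\pd)/4}P_0\bigr)(R^{-1}\y)
\end{equation}
for some component $P_0$ of $Z\otimes Z$.

The descendent potential is expanded at $\q^\circ=\tau-z\one$, the point where $[S\q^\circ]_+=-z\one$. (The point $\tau=0$ is semi-simple and gives the usual expansion.) If $P_{j,\beta}$ are the polynomials \eqref{comp} for $\A_\tau$, then
\begin{equation}\label{compD}
\D(\q')\D(\q'')=\mathrm{const}\cdot e^{W(\bar\q,\bar\q)/\ep^2}\sum_{j,\beta}\ep^j([SX]_+)^\beta\,(\widetilde SP_{j,\beta})(\y),
\end{equation}
where $(\widetilde SP)(\y)=e^{W(\y,\y)}P([S\y]_+)$.

\section{Period vectors}

\subsection{A differential equation}

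\begin{lemma}\label{lem:I}
The vector $I=I^{(0)}$ satisfies
\begin{gather}
I=\sum_{i=1}^N\frac{\zeta_i\,\pi_i}{x-\zeta_i},\qquad (I,I)=-\pd_\la\log\frac{dx}{d\la},\label{I}\\
(\la-U)\,\pd_\la I=(\mu-\tfrac12)I.\label{ode}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{periods}, $(I,\pd)=\pd f/(xf')$. This function is regular at $0$ and vanishes at $\infty$. For $\pd=\pi_i$ its only pole is a simple one at $\zeta_i$, with residue $\zeta_i/\Delta_i$. This proves the first formula. The partial fraction expansion of $1/f'$ then gives
\[
(I,I)=\sum_i\frac1{f''(\zeta_i)(x-\zeta_i)^2}=-\frac{d}{dx}\frac1{f'}=\pd_\la\log f'.
\]

At fixed $\la$ we have $\pd f/(xf')=-\pd\log x$. So \eqref{flat} yields
\begin{equation}\label{lead}
I(x_a)=(\f^a_\infty)^{(0)}+o(\la^{-1}),
\end{equation}
and by inspection $(\f^a_\infty)^{(0)}$ is killed by $\la\pd_\la-\mu+\frac12$. Consider the rational 1-form $(\la-U)\,dI-(\mu-\frac12)I\,d\la$ on the $x$-line. It is regular at $\zeta_i$, because there $d\la$ has a zero and $(\la-U)\pi_i=(\la-u_i)\pi_i$ has a double zero. At $x=0$ and $x=\infty$ the term $U\,dI$ is regular, and the rest is $o(\la^{-1})\,d\la$ by \eqref{lead}, hence also regular. A holomorphic 1-form on $\PP^1$ is zero.
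\end{proof}

Put $L=z\pd_z-\mu+\frac12+(U-\la)/z$. In terms of modes,
\begin{equation}\label{L}
(L\g)^{(n)}=(n+\tfrac12-\mu)\,\g^{(n)}+(\la-U)\,\g^{(n+1)},
\end{equation}
so $L$ takes chains to chains. Call a chain $\h$ \emph{polynomial} if $\h^{(0)}=0$. Then $\h_+=0$, and all modes of $\h$ are polynomials in $\la$. By \eqref{ode}, the chain $L\f_\tau$ is polynomial. Since the universal cover of $\C^*$ is connected, its modes are the same polynomials in $\la$ for all roots $x_a$ and all values of $\log x_a$.

\subsection{Period vectors near a critical point}

Near $\zeta_i$ choose a branch of $\log x$ and a coordinate $s$ with $\la=u_i+s^2/2$. Since $(dx/ds)^2=1/f''(\zeta_i)$ at $s=0$, formula \eqref{I} allows us to fix the sign of $s$ so that $I=\one_i/s+O(1)$. Write $\f_\tau=\f_\ev+\f_\od$ for the decomposition into parts even and odd in $s$. Both are chains, because $\pd_\la=s^{-1}\pd_s$ preserves parity. All modes of $\f_\ev$ are holomorphic functions of $\la$, since this is true of $I_\ev$.

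\begin{lemma}\label{lem:crit}
$\f_\od=R\one_i\,\g_\pt$.
\end{lemma}

\begin{proof}
The operator $\pd_\la$ is bijective on odd Laurent series, so an odd chain is determined by its zeroth mode. The zeroth mode of $z^l\g_\pt$ is a non-zero multiple of $s^{2l-1}$. Hence $\f_\od=\chi(z)\g_\pt$ for a unique $\chi=\one_i+\chi_1z+\cdots$. As $L\f_\tau$ is even, $L\f_\od=0$. The operator $z\pd_z+\frac12+(u_i-\la)/z$ acts on chains as $z\pd_z+\frac12+\frac12s\pd_s$, so it kills $\g_\pt$. It follows that $\chi$ solves the same equation \eqref{R} as $R\one_i$, namely
\[
(U-u_i)\chi_{n+1}=(\mu-n)\chi_n.
\]
Let $\Pi$ be the spectral projection onto $\ker(U-u_i)$. The case $n=0$ of this recursion for the vectors $R\one_j$ with $u_j=u_i$ shows that $\Pi\mu\Pi=0$. Suppose $\chi-R\one_i=\gamma z^n+O(z^{n+1})$ with $n\geq1$. The recursion gives first $\gamma=\Pi\gamma$, and then $0=\Pi(\mu-n)\gamma=-n\gamma$. So $\chi=R\one_i$.
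\end{proof}

\subsection{Period vectors near $\la=\infty$}

Here $\log x_a$ is given by \eqref{flat}. The modes $(S\f^a_\infty)^{(n)}=\sum_l(-1)^lS_l(\f^a_\infty)^{(n+l)}$ are well-defined formal series at $\la=\infty$.

\begin{lemma}\label{lem:inf}
There is a polynomial chain $\h$, independent of $a$, such that $\f^a_\tau=S\f^a_\infty+\h$. Moreover, $\f^\phi_\tau=S\f^\phi_\infty$.
\end{lemma}

\begin{proof}
By \eqref{S}, $LS=SL_\infty$, where $L_\infty$ acts on chains as $z\pd_z+\la\pd_\la-\mu+\frac12+\rho/z$. From
\[
(z\pd_z+\la\pd_\la)\e_\alpha=\alpha\e_\alpha,\qquad(z\pd_z+\la\pd_\la+1)\ell=-z^{-1}\e_0
\]
we get $L_\infty\f^a_\infty=\frac1k\f^\phi_\infty$ for every $a$. (For $a>k$ the coefficient is $-\frac1m+(\frac1k+\frac1m)$, the second summand coming from $\rho$.) Put $\h_a=\f^a_\tau-S\f^a_\infty$. Then $L\h_a=L\f_\tau-\frac1kS\f^\phi_\infty$ is a polynomial chain independent of $a$.

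In particular, $\h_a^{(0)}$ solves \eqref{ode}. It is a series in fractional powers of $\la$. It is $o(\la^{-1})$ by \eqref{lead}, because $(\f^a_\infty)^{(l)}=o(\la^{-1})$ for $l\geq1$. The leading exponent of a non-zero solution would be an eigenvalue of $\mu-\frac12$, hence at least $-1$. So $\h_a^{(0)}=0$, and $\h_a^{(-1)}$ is constant.

Next, $(I^{(-1)},\one)=\log x$. Up to $o(1)$, the pairing of $(S\f^a_\infty)^{(-1)}$ with $\one$ equals $\frac1k\log\la$ for $a\leq k$, and $\log Q-\frac1m\log\la+(S_1\one,\one)$ for $a>k$. By \eqref{flat} and \eqref{S1}, this shows $(\h_a^{(-1)},\one)=0$.

Now let $\g=\h_a-\h_{a'}$, so that $L\g=0$ and $\g_+=0$. Formula \eqref{L} with $n=-1$ gives $\g^{(-1)}\in\C p$, and pairing with $\one$ gives $\g^{(-1)}=0$. For $n\leq-2$ the operator $n+\frac12-\mu$ is invertible, so $\g=0$ by descending induction.

The same argument compares any two branches of $\log\la$. Adding $2\pi\sqrt{-1}\,k$ to $\log\la$ adds $2\pi\sqrt{-1}\,\f^\phi_*$ to $\f^1_*$, for both $*=\tau$ and $*=\infty$. This proves the last assertion.
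\end{proof}

\begin{remark}
In \cite{MT} the first identity is stated without $\h$. With the primitive $d^{-1}$ the term is needed: for $k=m=1$ and $\tau=0$ one finds $(\h^{(-2)},p)=-Q$. As we shall see, it only contributes a regular factor to the HQE.
\end{remark}

\section{From KdV to ancestors}

\subsection{The operators $\Gamma^\delta$}

Fix $r\in\Z$ and put
\[
\tilde\y=\y+\eta\one,\qquad\eta=\Omega(\y,\f^\phi_*)-r/2.
\]
Since $\Omega(\one,\f^\phi_*)=-1$, the vector $\tilde\y$ does not depend on $y_0^k$, and $2\Omega(\tilde\y,\f^\phi_*)=r$ identically in $\la$.

\begin{lemma}\label{lem:delta}
Let $\T(\q')\T(\q'')=\sum_\nu G_\nu(\bar\q)P_\nu(\y)$ be one of the expansions \eqref{comp}, \eqref{compD}. If $\sum_ac^a_*(B_{\f^a_*}P_\nu)(\tilde\y)$ is regular for all $\nu$ and $r$, then $\T$ satisfies $\mathrm{HQE}_*$.
\end{lemma}

\begin{proof}
On the locus $2\Omega(\y,w_*)=r$ we have $\eta=\Omega(\y,\f^\phi_*-w_*)$. This is a linear form in $y_1,y_2,\dots$ with coefficients in $\C[\la]$. The operator $e^{\xi\hat v_*/\ep}$ translates $\q$ by $\xi\one$ and multiplies by $e^{\xi\Omega(\q,v_*)/\ep^2}$. The two middle exponentials in $\Gamma^{\delta\#}_*\otimes\Gamma^\delta_*$ combine to $e^{-2\ep\eta\pd_\xi}$. Moving this operator to the right replaces $\xi$ by $\xi-2\ep\eta$ in the second factor. So \eqref{HQE} equals
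\[
e^{2\xi\Omega(\bar\q,v_*)/\ep^2-2\eta\Omega(\q'',v_*)/\ep}
\sum_\nu G_\nu\bigl(\bar\q+(\xi-\ep\eta)\one\bigr)
\Bigl[\sum_ac^a_*(B_{\f^a_*}P_\nu)(\tilde\y)\Bigr]e^{-2\ep\eta\pd_\xi}\,d\la.
\]
Outside the square brackets, $\la$ enters only through $\eta$. Those factors are therefore regular.
\end{proof}

\subsection{The trace of a rational form}

Let $Y=-\frac r2\one+\sum_\sigma y_\sigma Y_\sigma$, where $r\in\Z$, the $y_\sigma$ are formal variables and $Y_\sigma\in H[z,\la]$. We call $Y$ \emph{admissible} if $2\Omega(Y,\f^\phi_\tau)=r$.

\begin{proposition}\label{prop:main}
If $P$ is a component of $\A_\tau\otimes\A_\tau$ and $Y$ is admissible, then $\sum_ac^a_\tau(B_{\f^a_\tau}P)(Y)$ is a power series in the $y_\sigma$ with coefficients in $\C[\la]$.
\end{proposition}

\begin{proof}
Consider the 1-form
\[
\theta=e^{2\Omega(Y,\f_\tau(x))}\,P\bigl(Y+\f_\tau(x)_+\bigr)\,dx,\qquad\la=f(x).
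\]
By admissibility and $(I^{(-1)},\one)=\log x$, the exponent is $r\log x$ plus a linear form in the $y_\sigma$ with coefficients in $\C[x,x^{-1}]$. So the Taylor coefficients of $\theta$ are rational forms, with poles only at $0$, $\infty$ and the $\zeta_i$. The sum in the statement, multiplied by $d\la$, is the trace of $\theta$ under $f\colon\PP^1\to\PP^1$. Its coefficients are thus rational in $\la$, and a finite pole can only come from some $\zeta_i$. Write $\theta=G(s)\,ds$ near $\zeta_i$. The two sheets meeting there contribute $(G(s)-G(-s))/s$ to the sum. It is therefore enough to show that $G$ has no odd poles.

Directly from the definitions,
\begin{equation}\label{split}
G=e^{2\Omega(Y,\f_\ev)}\cdot\Bigl(e^{-2K}\frac{dx}{ds}\Bigr)\cdot(B_{\f_\od}P)\bigl(Y+(\f_\ev)_+\bigr),
\end{equation}
where
\[
K=\Omega\bigl((\f_\ev)_+,\f_\od\bigr)=-\sum_{n\geq0}(-1)^n\bigl(\f_\ev^{(n)},\f_\od^{(-1-n)}\bigr).
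\]
The $n$-th term is odd and is $O(s^{2n+1})$, so $K$ is an odd power series. The first factor in \eqref{split} is an even power series. We examine the other two.

\emph{The second factor is an even power series.} The sum for $\pd_\la K$ telescopes to $-(I_\ev,I_\od)$. Hence $2\pd_\la K$ is the odd part of $-(I,I)$, and by \eqref{I} we have $-(I,I)=\pd_\la\log(dx/ds)-s^{-2}$. So $2K$ is the odd part of $\log(dx/ds)$, as required.

\emph{The third factor has no odd poles.} Write $P=\widetilde RP_0$ as in \eqref{Rtilde}, and put $\g=\one_i\g_\pt$. The operator $B_\g$ acts only on the variables of the $i$-th factor of $Z$. So $B_\g P_0\in\C[\y]((s))$ has no odd poles by Lemma \ref{lem:pt}. Conjugation by $e^{2\Omega(\y,\g_-)}$ turns $\frac14V(\pd,\pd)$ into
\[
\tfrac14V(\pd,\pd)+V(\g_-,\pd)+V(\g_-,\g_-).
\]
By \eqref{VW}, the middle term is the derivative along $R^{-1}[R\g_-]_+$. We also have $\g_++R^{-1}[R\g_-]_+=R^{-1}[R\g]_+$ and $\Omega(R^{-1}\y,\g)=\Omega(\y,R\g)$. Therefore
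\[
\widetilde R\,B_\g P_0=e^{V(\g_-,\g_-)}B_{R\g}P.
\]
Here $R\g=\f_\od$ by Lemma \ref{lem:crit}. The operator $\widetilde R$ does not involve $s$. The power series $V(\g_-,\g_-)$ is even, being quadratic in the odd series $\g_-$. Hence $B_{\f_\od}P\in\C[\y]((s))$ has no odd poles. This remains true after we substitute for $\y$ the even power series $Y+(\f_\ev)_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:anc}}

For $*=\tau$ the vector $\tilde\y$ is admissible. Apply Proposition \ref{prop:main} and Lemma \ref{lem:delta}. \qed

\section{From ancestors to descendents}

\begin{lemma}\label{lem:W}
For $\g=\f^a_\infty$ we have $c^a_\infty e^{W(\g_+,\g_+)}=c^a_\tau$ as formal series at $\la=\infty$.
\end{lemma}

\begin{proof}
By \eqref{VW}, $W(\g_+,\g_+)=\Omega([S\g]_+,S\g_+)$, and by Lemma \ref{lem:inf}, $(S\g)^{(0)}=I$. Every chain satisfies $\pd_\la\g_+=(\g^{(0)}-\g_+)/z$, and multiplication by $1/z$ is skew with respect to $\Omega$. Thus
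\begin{align*}
\pd_\la W(\g_+,\g_+)&=\Omega(I/z,S\g_+)+\Omega([S\g]_+,S\g^{(0)}/z)\\
&=-(I,I)+(\g^{(0)},\g^{(0)}).
\end{align*}
The first term is $\pd_\la\log c^a_\tau$ by \eqref{I}. The second is $\frac{k-1}{k\la}$ for $a\leq k$ and $\frac{m+1}{m\la}$ for $a>k$, which is $-\pd_\la\log c^a_\infty$ in both cases. So the two sides of the asserted identity are proportional.

As $\la\to\infty$, the vector $\g_+$ tends to $0$ for $a\leq k$ and to $-\one$ for $a>k$. By \eqref{S1}, $W(\g_+,\g_+)$ tends to $0$ and $t_N$ respectively. By \eqref{flat}, $c^a_\tau/c^a_\infty$ tends to $1$ and $e^{t_N}$ respectively. So the constant of proportionality is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:desc}]
Let $P$ be a component of $\A_\tau\otimes\A_\tau$. Take $\tilde\y$ with $*=\infty$ and put $Y=[S\tilde\y]_+$. This vector is admissible, since $[S\one]_+=\one$ and, by Lemma \ref{lem:inf},
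\[
2\Omega(Y,\f^\phi_\tau)=2\Omega(S\tilde\y,S\f^\phi_\infty)=r.
\]
For $\g=\f^a_\infty$, formula \eqref{VW} gives
\[
\Omega(\tilde\y,\g)+W(\tilde\y,\g_+)=\Omega(Y,S\g_-)+\Omega(Y,S\g_+)=\Omega(Y,S\g).
\]
Hence
\[
(B_\g\widetilde SP)(\tilde\y)=e^{W(\tilde\y,\tilde\y)+W(\g_+,\g_+)}(B_{S\g}P)(Y).
\]
We have $S\g=\f^a_\tau-\h$ with $\h_+=0$. Using Lemma \ref{lem:W} and summing over $a$, we obtain
\[
\sum_ac^a_\infty\bigl(B_{\f^a_\infty}\widetilde SP\bigr)(\tilde\y)
=e^{W(\tilde\y,\tilde\y)-2\Omega(Y,\h)}\sum_ac^a_\tau\bigl(B_{\f^a_\tau}P\bigr)(Y).
\]
The exponent has coefficients in $\C[\la]$, and its value at $\y=0$ is the constant $r^2t_N/4$. So the exponential is regular. The sum on the right is regular by Proposition \ref{prop:main}. The theorem now follows from Lemma \ref{lem:delta}, applied to the expansion \eqref{compD}.
\end{proof}

\end{document}
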